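\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\begin{frontmatter}

\title{The optimal efficiency of direct multiple teleportation through
partially entangled states, and how to exceed it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the teleportation of a qubit, with unit fidelity, along a chain of $q$
partially entangled pure links of concurrence $C$. We first consider all direct
protocols, in which classical messages follow the qubit from Alice to Bob and the
stations may perform arbitrary measurements. For even $q$ we prove that the known
protocol based on Bell measurements is exactly optimal. For every odd $q\geq3$ we
give a better protocol, which gains a factor $1/C$ in long chains and is
asymptotically optimal. For three links we obtain the optimum in closed form. We
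then let messages run backwards in one half of the chain. This gives the success
probability $1-(1-C^{2\lceil q/2\rceil})^{1/2}$, which exceeds that of every direct
protocol by a factor of order $\sqrt q$ in long chains. For even $q$ it is
asymptotically optimal among protocols of its kind. All results extend to links
of arbitrary Schmidt rank, such as several pairs used in parallel.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Quantum teleportation \cite{ben93} always succeeds when Alice and Bob share a
maximally entangled pair. If they only share
\begin{equation}
\ket{\Phi_n^+}=f\ket{00}+g\ket{11},\qquad
f=\frac{1}{\sqrt{1+n^2}},\quad g=\frac{n}{\sqrt{1+n^2}},\quad 0<n<1,
\label{pair}
\end{equation}
a qubit can still be delivered with unit fidelity, but only with probability
$2g^2$ \cite{li00,vid99}. Distant parties are usually connected by a chain of such
pairs, and one would like to know how often the qubit can cross the whole chain.

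It is wasteful to correct the qubit at each station, because the distortions
caused by different links may cancel. This was noticed for entanglement swapping
\cite{bos99,har00} and for repeated teleportation \cite{mod08,rig09,wan09}.
Fortes and Rigolin \cite{for13} analyzed the protocol in which all stations make
Bell measurements and only Bob applies a filter. For $q$ links its success
probability is
\begin{equation}
S_q=1-(f^2-g^2)\sum_{j=0}^{\lfloor (q-1)/2\rfloor}\binom{2j}{j}(fg)^{2j},
\label{Sq}
\end{equation}
the value that Perseguers et al.\ \cite{per08} had obtained by swapping in the
so-called ZZ basis. To our knowledge no higher rate has been published for general
$q$. For three links, Ref.~\cite{per08} showed that suitably tuned Bell
measurements can do better, and found numerically that other measurements can do
better still. It also gave the upper bound $C^q$, where $C=2fg$ is the concurrence
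of a link. The rate $S_q$ is only of order $C^q/\sqrt q$. Later work on chains
\cite{ber21,men23,ali26} has dealt mostly with the average concurrence and with
deterministic swapping.

In this paper we improve on Eq.~(\ref{Sq}) for every $q\geq3$ and prove
corresponding upper bounds. Let $D_q$ be the optimal success probability over all
\emph{direct} protocols, those in which the parties act in the order in which the
qubit reaches them. We show that
\begin{align}
&D_q=S_q &&\text{for even } q, \label{even}\\
&\frac{1+C}{2C}\,S_q<D_q\leq
S_q+C\,\frac{1-n}{1+n}\binom{q-1}{\frac{q-1}{2}}(fg)^{q-1}
&&\text{for odd } q\geq3, \label{odd}\\
&D_q\sim\sqrt{\frac{2}{\pi q}}\,\frac{C^q}{\sqrt{1-C^2}}
&&\text{as } q\to\infty. \label{asym}
\end{align}
Here $\sim$ means that the ratio tends to one at fixed $n$. Equation~(\ref{asym})
holds for both parities, and it implies $D_q/S_q\to1/C$ along odd $q$. We also
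compute $D_3$ exactly. Next, we give a protocol that uses backward messages in
half of the chain and succeeds with probability
\begin{equation}
H_q=1-\sqrt{1-C^{2\lceil q/2\rceil}},\qquad
\frac{H_q}{S_q}\sim\sqrt{\frac{\pi q(1-C^2)}{8}}.
\label{Hq}
\end{equation}
It satisfies $H_q>S_q$ for all $q\geq3$. Thus the equality between the direct and
the swapping rates found in \cite{for13} does not survive optimization: swapping
wins by an unbounded factor.

Section~\ref{sec:form} sets up the formalism. Sections~\ref{sec:direct} and
\ref{sec:hybrid} describe the new protocols, and Sec.~\ref{sec:disc} proves the
upper bounds.

\section{The known techniques in a common formalism}
\label{sec:form}

\subsection{Direct protocols}

We number the parties from $0$ (Alice) to $q$ (Bob). Link $r$ joins parties $r-1$
and $r$. We allow each link to be any pure state of finite Schmidt rank,
\begin{equation}
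\ket{\psi}=\sum_{j\geq0}\sqrt{\lambda_j}\,\ket{jj},\qquad
\lambda_0=f^2>\frac12,\qquad \sum_{j\geq1}\lambda_j=g^2>0 .
\label{link}
\end{equation}
Only $\lambda_0$ has to be the same for all links. We put $n=g/f$ and $C=2fg$, so
that $f^2-g^2=\sqrt{1-C^2}=(1-n^2)/(1+n^2)$.

In a direct protocol the parties act once each, in the order $0,1,\dots,q$. A
party may use any local operation and any ancilla, and may adapt its action to all
earlier results. When Bob announces success, his qubit must be exactly in Alice's
input state $\ket\phi$, whatever that state is. This definition covers generalized
Bell measurements, GHZ measurements, filters and local repeated teleportations,
and hence all the techniques of \cite{for13}.

We use Nielsen's theorem \cite{nie99}. It states that one pure state can be turned
into another with certainty, by local operations and classical communication
(LOCC), if and only if its vector of squared Schmidt coefficients is majorized by
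that of the target. A measurement on one side, followed by a unitary on the other,
suffices. In particular, (\ref{link}) can be turned into (\ref{pair}) within a
direct protocol. We may therefore assume two-qubit links when we construct
protocols. The upper bounds will be proved for the general link (\ref{link}).

The action of a party other than Bob amounts to a generalized measurement. We may
refine it to rank one, since later parties can ignore the extra information. Given
a record of results, the system that has crossed the first $r$ links is then in
the unnormalized state $X\ket\phi$, where $X$ is a linear operator on
$\mathbb C^2$. We denote the eigenvalues of $X^\dagger X$ by $a\geq b$. Initially
$a=b=1$.

Suppose that $X$ reaches Bob. Each of his successful Kraus operators $K$ must
satisfy $KX=c_K\mathbf 1$, because every input is an eigenvector of $KX$. Hence
$\sum_K|c_K|^2\mathbf 1\leq X^\dagger X$, and the record contributes at most $b$
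to the success probability. The filter $K=\sqrt b\,X^{-1}$, defined on the range
of $X$, attains this value \cite{li00}. The success probability is therefore
\begin{equation}
P=\sum_{\text{final records}}b .
\label{P}
\end{equation}

To describe one step, write $X=\sum_{i=0,1}\sqrt{a_i}\ket{e_i}\bra{i}$, with
$(a_0,a_1)=(a,b)$ and a suitable input basis. The next party measures the arriving
system together with its half of the next link. If the measurement operators are
$\ket{\mu_m}\bra{\mu_m}$, outcome $m$ replaces $X$ by the matrix
$Y^m_{ji}=\sqrt{\lambda_ja_i}\,\langle\mu_m|e_i,j\rangle$. Completeness gives
\begin{equation}
\sum_m|Y^m_{ji}|^2=\lambda_ja_i .
\label{sum}
\end{equation}

\subsection{A family of measurements}
\label{sec:family}

Take a two-qubit link and $b>0$. Split the $2\times2$ array $(\lambda_ja_i)$ into
a sum of nonnegative arrays. To each part $p$ assign the four matrices
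\begin{equation}
\frac12\,\sigma_z^{\epsilon}
\begin{pmatrix}\sqrt{p_{00}}&\sqrt{p_{01}}\\-\sqrt{p_{10}}&\sqrt{p_{11}}\end{pmatrix}
\sigma_z^{\eta},\qquad \epsilon,\eta\in\{0,1\}.
\end{equation}
The sum over $\epsilon$ and $\eta$ removes all products of different entries, so
these matrices obey
$\sum_m\overline{Y^m_{j'i'}}\,Y^m_{ji}=\delta_{jj'}\delta_{ii'}\lambda_ja_i$. The
corresponding vectors $\ket{\mu_m}$ thus form a complete measurement.

The four outcomes of a part have the same singular values. All the quantities that
we shall sum are homogeneous of degree one in $(a,b)$. We may therefore count the
four outcomes as one record, with eigenvalues $a',b'$ given by
\begin{equation}
a'+b'=\sum_{j,i}p_{ji},\qquad
\sqrt{a'b'}=\sqrt{p_{00}p_{11}}+\sqrt{p_{01}p_{10}} .
\label{part}
\end{equation}

Two members of this family are well known.
\begin{itemize}
\item The \emph{Bell measurement} (ZZ in \cite{per08}) splits the array into its
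diagonal and off-diagonal parts. It produces the eigenvalue pairs $(f^2a,g^2b)$
and $(g^2a,f^2b)$.
\item The \emph{unbiased measurement} (XZ in \cite{per08}; see also \cite{gou05})
does not split the array. It preserves $a+b$ and multiplies $2\sqrt{ab}/(a+b)$
by $C$.
\end{itemize}

\subsection{Repeated Bell measurements}
\label{sec:bell}

We call $\sqrt{ab}$ the \emph{weight} of a record, and we say that the record is
at \emph{level} $k$ if $b=n^{2k}a$. A Bell measurement sends level $k$ to the
levels $k+1$ and $|k-1|$, each with $C/2$ times the old weight. After dividing
the weights by $C$ at each step, we can regard the level as a reflected random
walk. Let $W_s$ be the sum of $s$ independent uniform signs, and put
\begin{equation}
u_s(k)=\mathbb E\,n^{|k+W_s|}
=\frac1{2\pi}\int_{-\pi}^{\pi}
\frac{(1-n^2)\cos^s\varphi\,\cos k\varphi}{1-2n\cos\varphi+n^2}\,d\varphi .
\label{u}
\end{equation}
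The integral comes from the Fourier series of the Poisson kernel. At level $k$ we
have $b=n^k\sqrt{ab}$, so the protocol of \cite{for13} succeeds with probability
$S_q=C^qu_q(0)$.

If a record crosses one more link by a Bell measurement and is then filtered, it
contributes
\begin{equation}
V(a,b)=g^2b+\min\{g^2a,f^2b\}=\min\{b,\;g^2(a+b)\}.
\label{V}
\end{equation}
This equals $b$ at levels $k\geq1$, and $2g^2b$ at level $0$. Level $0$ occurs
only after an even number $r$ of links, with total weight
\begin{equation}
\Delta_r=\binom{r}{r/2}(fg)^r .
\end{equation}
Hence $S_{r+1}=S_r$ for odd $r$, and $S_{r+1}=S_r-(f^2-g^2)\Delta_r$ for even $r$.
With $S_0=1$, this proves the closed form (\ref{Sq}) for all $q$.

We need two more facts about $u_s$. For odd $w$ we have
$n^{|w|}=\frac C2(n^{|w+1|}+n^{|w-1|})$, and so
\begin{equation}
u_s(k)=C\,u_{s+1}(k)\qquad (k+s\text{ odd}).
\label{parity}
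\end{equation}
Laplace's method, applied to (\ref{u}) at $\varphi=0$ and $\varphi=\pi$, gives for
fixed $k$
\begin{equation}
u_s(k)\sim\sqrt{\frac2{\pi s}}\;\frac{1+n^2}{1-n^2}
\qquad(s\to\infty,\ k+s\text{ even}).
\label{laplace}
\end{equation}

\section{Improving direct multiple teleportation}
\label{sec:direct}

\subsection{Odd number of links}

For odd $q$ the walk cannot end at level $0$, and by (\ref{parity}) this costs a
factor $C$. We remove the obstacle with a measurement that changes the parity of
the walk. For three links, matching the outcome to the last link in this way is
the idea behind the tuned Bell measurements of \cite{per08}.

At level $1$ and weight $w$, the array $(\lambda_ja_i)$ equals
\[
fgw\begin{pmatrix}n^{-2}&1\\1&n^2\end{pmatrix}.
\]
The \emph{tilted measurement} takes as its first part the off-diagonal entries
together with the fraction
\begin{equation}
\theta=\frac{n}{1+n+n^2}
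\end{equation}
of the diagonal. The rest of the diagonal is the second part. Since
$2+\theta(n^2+n^{-2})=(1+\theta)(n+n^{-1})$, Eq.~(\ref{part}) shows that the first
part is at level $1$, with weight $(1+\theta)fgw$. The second part is at level
$2$, with weight $(1-\theta)fgw$. The total weight is again multiplied by $C$.

The protocol is as follows. Party $r$ makes the tilted measurement if $r$ is odd
and the current level is $1$. Otherwise it makes the Bell measurement. Bob filters
at the end. The level $k_r$ is now a Markov chain in which a tilted step leads to
$1$ or $2$ with probabilities $(1\pm\theta)/2$. The success probability is
$C^q\,\mathbb E\,n^{k_q}$.

To compare this with $S_q$, we follow the quantity $u_{q-r}(k_r)$, which starts at
$u_q(0)$ and ends at $n^{k_q}$. A Bell step does not change its mean. In a tilted
step $s=q-r-1$ is odd, and the mean increases by
\begin{equation}
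\frac{1+\theta}2u_s(1)-\frac12u_s(0)-\frac\theta2u_s(2)
\geq\frac{(1+\theta)(1-C)}2\,u_{s+1}(0)>0 .
\label{gain}
\end{equation}
Here we used $u_s(1)=u_{s+1}(0)$, Eq.~(\ref{parity}) for $k=0$ and $k=2$, and
$u_{s+1}(2)\leq u_{s+1}(0)$. The last inequality follows from (\ref{u}), because
$s+1$ is even.

For $q\geq3$ a tilted step always takes place at $r=1$, where $s+1=q-1$.
Equations~(\ref{u}) and (\ref{parity}) give $u_{q-1}(0)\geq u_{q+1}(0)=u_q(0)/C$.
Keeping only this first gain, we obtain
\begin{equation}
D_q\geq\left[1+\frac{(1+\theta)(1-C)}{2C}\right]S_q>\frac{1+C}{2C}\,S_q .
\end{equation}
This is the lower bound in (\ref{odd}). The factor gained grows without limit as
the links become weaker.

For long chains we can say more. Continue the Markov chain indefinitely, and let
$T$ be the first $r$ for which $k_r+r$ is odd. Before $T$, every visit to level
$1$ occurs at an odd time, and it changes the parity with probability
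$(1+\theta)/2$. Otherwise the chain moves to level $2$, and from there it returns
to level $1$ with probability one. So $T$ is almost surely finite. Moreover $T$ is
even, $k_T=1$, and only Bell measurements are used after $T$. It follows that
\[
\mathbb E\,n^{k_q}\geq\sum_{r\leq q}\Pr(T=r)\,u_{q-r}(1).
\]
The law of $T$ does not depend on $q$, and (\ref{laplace}) applies to every
nonzero term. Fatou's lemma then gives
\begin{equation}
\liminf_{q\to\infty,\ q\text{ odd}}\frac{\sqrt q\,D_q}{C^q}
\geq\sqrt{\frac2\pi}\;\frac{1+n^2}{1-n^2}.
\label{liminf}
\end{equation}

\subsection{Three links}
\label{sec:three}

For $q=3$ it pays to give up some weight. Let $x$ be the larger root of
\begin{equation}
x^2+2n^2+n^4=n(1+n^2)(1+x),
\label{x}
\end{equation}
and let $N$ be the common value of the two sides. The left side minus the right
side equals $-n(1-n)^2$ at $x=n$, and $(1+n^2)(1-n)^2$ at $x=1$. Hence $n<x<1$.
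Note that $CN=2n^2(1+x)$.

Alice makes a Bell measurement, which gives $(a,b)=2(f^2,g^2)$ when her outcomes
are counted together. The first station uses the splitting
\begin{equation}
2f^4\begin{pmatrix}1&n^2\\n^2&n^4\end{pmatrix}
=2f^4\begin{pmatrix}x^2&n^2\\n^2&n^4\end{pmatrix}
+2f^4\begin{pmatrix}1-x^2&0\\0&0\end{pmatrix}.
\end{equation}
The second part is a projection on a product state, and the run is then lost. The
first part has $a'+b'=2f^4N$ and $2\sqrt{a'b'}/(a'+b')=C$, so it is at level $1$.
The second station makes a Bell measurement and Bob filters. By (\ref{V}), the
success probability is $2g^2f^4N$. We show in Sec.~\ref{sec:opt} that this is
optimal, so that
\begin{equation}
D_3=2g^2f^4N=\frac{2n^3(1+x)}{(1+n^2)^2}.
\label{D3}
\end{equation}
For small $n$ we have $D_3\simeq2n^3$, whereas $S_3\simeq6n^4$. For $n=1/2$ the
formulas give $D_3=(21+\sqrt{41})/100\approx0.274$ and $S_3=0.208$.

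\section{Going beyond one-way communication}
\label{sec:hybrid}

We now choose a station $h$, called the hub, and consider protocols with three
stages. First, the qubit crosses the first $h$ links by a direct protocol. Second,
the parties $h,\dots,q$ run any LOCC protocol on the remaining links, while the
hub leaves the arriving system untouched. Third, the hub measures everything it
holds and Bob makes his correction. We call these protocols \emph{hybrid}.

Our hybrid protocol has $h=\lceil q/2\rceil$. Its two ingredients are known
\cite{bos99,per08,gou05}, and the gain comes from the way they are combined.

The parties $0,\dots,h-1$ make unbiased measurements. Every record at the hub then
has $2\sqrt{ab}/(a+b)=C^h$, that is,
\[
b=\tfrac12\left(1-\sqrt{1-C^{2h}}\right)(a+b).
\]
The sum of $a+b$ over all records is still $2$.

The stations $q-1,q-2,\dots,h+1$ also make unbiased measurements, in this order.
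The formalism of Sec.~\ref{sec:form} applies from right to left, with the basis of
Bob's qubit as the input basis and with $X=\mathrm{diag}(f,g)$ at the start. The
hub and Bob are left with a known pure state of concurrence $C^{q-h}$.

The hub treats this state as one link and makes a Bell measurement in its Schmidt
basis. It needs the backward messages in order to know that basis. Finally, Bob
filters. We can apply (\ref{V}) with $g^2$ replaced by
$\frac12(1-\sqrt{1-C^{2(q-h)}})$. Since $h\geq q-h$, the minimum equals $b$, and
the success probability is
\begin{equation}
H_q=1-\sqrt{1-C^{2h}}\geq\tfrac12C^{2h}.
\end{equation}

To compare this with (\ref{Sq}), put $z=C^2$ and write
\[
1-H_q=\sqrt{1-z}\,\Big(\sum_{j<h}z^j\Big)^{1/2},\qquad
1-S_q=\sqrt{1-z}\,\sum_{j<h}\binom{2j}{j}\Big(\frac z4\Big)^j .
\]
The last sum is a truncation of the series of $(1-z)^{-1/2}$. Its square therefore
equals $\sum_{j<h}z^j$ plus further terms, which are positive if $h\geq2$. Thus
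$H_q>S_q$ for every $q\geq3$ and every $0<n<1$. Finally, $H_q\sim C^{2h}/2$ and
$S_q=S_{2h}=C^{2h}u_{2h}(0)$, so (\ref{laplace}) gives the ratio in (\ref{Hq}).

\section{Discussion of the results: upper bounds}
\label{sec:disc}

\subsection{Optimality among direct protocols}
\label{sec:opt}

Consider any direct protocol, with links of the general form (\ref{link}). We
begin with the last link. Let $b'$ be the smaller eigenvalue of $Y^\dagger Y$.
Evaluating $Y$ on $\ket1$ gives $b'\leq\sum_j|Y_{j1}|^2$. Evaluating it on a unit
vector annihilated by its first row gives $b'\leq\sum_{j\geq1}\sum_i|Y_{ji}|^2$.
With (\ref{sum}), these inequalities imply
\begin{equation}
\sum_m b'_m\leq\min\{b,\;g^2(a+b)\}=V(a,b).
\label{last}
\end{equation}
So the Bell measurement is optimal on the last link, and in particular $D_1=S_1$.

This argument cannot be iterated with $V$, as Sec.~\ref{sec:direct} shows. We
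replace $V$ by a family of functions for which the Bell measurement is optimal at
every step. For $0<t\leq1$ and $a,b\geq0$, define
\begin{equation}
F_t(a,b)=\min_{t\leq y\leq1/t}\left[(y-t)\,a+(y^{-1}-t)\,b\right].
\label{F}
\end{equation}
This function is symmetric and nonnegative, and $F_1=0$. The minimum is attained
at the point of $[t,1/t]$ closest to $\sqrt{b/a}$. For $a\geq b$ this gives
\begin{equation}
F_t(a,b)=
\begin{cases}
2\sqrt{ab}-t(a+b), & b\geq t^2a,\\
(t^{-1}-t)\,b, & b\leq t^2a .
\end{cases}
\label{Fcases}
\end{equation}
We need three properties.

\medskip\noindent
\emph{Property 1: $F_t$ controls the last link.} For $0<t\leq n$ and $a\geq b$,
\begin{equation}
V(a,b)\leq\frac{g^2}{C-t}\,F_t(a,b).
\label{prop1}
\end{equation}
To see this, put $\rho=\sqrt{b/a}$. If $\rho\geq n$, then
$2\sqrt{ab}\geq C(a+b)$, and so $F_t\geq(C-t)(a+b)$. Now let $\rho\leq n$. The
ratio $F_t/b$ is constant for $\rho\leq t$. For $\rho\geq t$ it equals
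$2/\rho-t/\rho^2-t$, which is decreasing. Hence $F_t/b$ is at least its value at
$\rho=n$, namely $(C-t)/g^2$. Both cases give (\ref{prop1}).

\medskip\noindent
\emph{Property 2: the Bell measurement maximizes $F_t$.} For every measurement,
every link (\ref{link}) and every $0<t\leq1$,
\begin{equation}
\sum_mF_t(a'_m,b'_m)\leq F_t(f^2a,g^2b)+F_t(g^2a,f^2b).
\label{prop2}
\end{equation}
The proof is given in \ref{app:step}. Equality holds for the Bell measurement on
the pair (\ref{pair}).

\medskip\noindent
\emph{Property 3: the family is closed under a Bell step.} For $0<t\leq n$,
\begin{equation}
F_t(f^2a,g^2b)+F_t(g^2a,f^2b)=fg\left[F_{tn}(a,b)+F_{t/n}(a,b)\right].
\label{prop3}
\end{equation}
Both sides vanish if $ab=0$. Otherwise put $A=\ln(1/t)$, $L=\ln(1/n)$ and
$v_0=\frac12\ln(a/b)$. Equation~(\ref{Fcases}) is equivalent to
\[
F_t(a,b)=\sqrt{ab}\int_{-A}^{A}e^{-|v-v_0|}\,dv .
\]
The left side of (\ref{prop3}) is $fg\sqrt{ab}$ times the sum of the integrals of
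the same function over $[-A-L,A-L]$ and $[-A+L,A+L]$. Since $A\geq L$, we may
replace these two intervals by their union $[-A-L,A+L]$ and their intersection
$[-A+L,A-L]$. This gives the right side.

\medskip
Let $M_r(t)$ be the sum of $F_t(a,b)$ over all records after $r$ links. Let
$M_r^{B}(t)$ be the same sum for the Bell protocol on the pairs (\ref{pair}).
Properties 2 and 3 give
\begin{equation}
M_{r+1}(t)\leq fg\left[M_r(tn)+M_r(t/n)\right]\qquad(0<t\leq n),
\label{rec}
\end{equation}
with equality for $M^B$. We also have $M_0=M_0^B$ and $M_r(1)=M_r^B(1)=0$.
Induction on $r$ therefore shows that
\begin{equation}
M_r(n^k)\leq M_r^B(n^k)\qquad\text{for all integers } r,k\geq0 .
\end{equation}
Since $g^2/(C-n)=n/(1-n^2)$, Eqs.~(\ref{P}), (\ref{last}) and (\ref{prop1}) now
yield
\begin{equation}
D_q\leq\frac{n}{1-n^2}\,M^B_{q-1}(n).
\label{main}
\end{equation}

It remains to evaluate the right side. At every level $k\geq1$ we have
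$\frac n{1-n^2}F_n=b=V$. At level $0$, the function $\frac n{1-n^2}F_n$ exceeds
$V$ by
\[
\frac{2n}{1+n}-2g^2=C\,\frac{1-n}{1+n}
\]
per unit weight. The sum of $V$ over the Bell records after $q-1$ links is $S_q$.

If $q$ is even, none of these records is at level $0$. Then (\ref{main}) reads
$D_q\leq S_q$, which proves Eq.~(\ref{even}). \emph{For even $q$, no direct
protocol improves on repeated Bell measurements.}

If $q$ is odd, level $0$ has weight $\Delta_{q-1}$, and (\ref{main}) is the upper
bound in (\ref{odd}). By (\ref{parity}), (\ref{laplace}) and Stirling's formula,
this bound is asymptotic to
\[
C^q\sqrt{\frac2{\pi q}}\left[\frac{2n}{1-n^2}+\frac{1-n}{1+n}\right]
=C^q\sqrt{\frac2{\pi q}}\;\frac{1+n^2}{1-n^2}.
\]
This matches (\ref{liminf}). For even $q$ the same asymptotic form follows from
(\ref{even}) and (\ref{laplace}). We have thus proved Eq.~(\ref{asym}).

For $q=3$ we choose instead $t=n^2/x$, with $x$ as in (\ref{x}), so that
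$n^2<t<n$. Property 2 gives $M_1\leq M_1^B$ at every argument, and then
(\ref{rec}) gives $M_2(t)\leq M_2^B(t)$. Explicitly,
\begin{align*}
M_2^B(t)&=2F_t(f^4,g^4)+2F_t(f^2g^2,f^2g^2)
=2f^4\left[(t^{-1}-t)n^4+2n^2(1-t)\right]\\
&=2f^4\left[2n^2(1+x)-tN\right]=2f^4(C-t)N .
\end{align*}
Property 1 then gives $D_3\leq2g^2f^4N$. The protocol of Sec.~\ref{sec:three}
attains this value, which proves Eq.~(\ref{D3}).

\subsection{Optimality among hybrid protocols}

We use the following bound. If an LOCC protocol on $q$ links of the form
(\ref{link}) leaves Alice and Bob with two-qubit pure states of concurrence
$C_\omega$, with probabilities $p_\omega$, then
\begin{equation}
\sum_\omega p_\omega C_\omega\leq C^q .
\label{conc}
\end{equation}
For two-qubit links this is known \cite{per08,gou05,ver04}. Ref.~\cite{men23}
obtains related bounds for parallel links processed by concentration and swapping.
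We give a short proof for arbitrary links in \ref{app:conc}. By teleporting half
of a Bell pair, we see from (\ref{conc}) that no LOCC protocol succeeds with
probability above $C^q$. For even $q$, the rate $H_q$ is thus within a factor of
two of that of any protocol.

Now take any hybrid protocol with hub $h$, and fix a record $(a,b)$ of its first
stage. After refinement, the second stage leaves the hub and Bob with a pure state
$\chi$. Let $f_\chi^2$ be the larger of $1/2$ and the largest squared Schmidt
coefficient of $\chi$. Put $g_\chi^2=1-f_\chi^2$ and $C_\chi=2f_\chi g_\chi$. By
Nielsen's theorem, $\chi$ could be converted into a two-qubit state of concurrence
$C_\chi$. So (\ref{conc}) shows that the mean of $C_\chi$ is at most $C^{q-h}$.

By the argument leading to (\ref{last}), the third stage contributes at most
\[
\min\{b,\,g_\chi^2(a+b)\}=g_\chi^2b+\min\{g_\chi^2a,f_\chi^2b\}
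\leq\frac{C_\chi}2\left(b+\sqrt{ab}\right).
\]
Here we bounded the minimum by the geometric mean and used $g_\chi\leq f_\chi$.
Summing over the records of the first stage, we have $\sum b\leq D_h$. We also
have $\sum\sqrt{ab}\leq C^h$, which is (\ref{conc}) applied to half of a Bell pair
sent through the first $h$ links. Every hybrid protocol therefore satisfies
\begin{equation}
P\leq\frac12\left(C^q+C^{q-h}D_h\right)=\frac{C^q}2\left[1+O(h^{-1/2})\right].
\end{equation}
For even $q$ the protocol of Sec.~\ref{sec:hybrid} has $H_q\geq C^q/2$. It is
therefore asymptotically optimal among all hybrid protocols with $h\to\infty$.

\subsection{Parallel pairs}

Suppose that each link consists of $m$ copies of $\ket{\Phi_\nu^+}$, so that
$\lambda_0=(1+\nu^2)^{-m}$. If $\lambda_0\leq1/2$, Nielsen's theorem gives a
maximally entangled pair on every link, and teleportation always succeeds.
Otherwise all our formulas hold with $f^2=(1+\nu^2)^{-m}$. In particular, for even
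$q$ a direct protocol gains nothing from joint measurements on all the parallel
pairs, beyond merging each link into one pair.

For $q=1$ and $m=2$ the optimum is $\min\{1,\,2-2(1+\nu^2)^{-2}\}$. This is the
conversion probability given by Vidal's theorem \cite{vid99}. It exceeds the value
$4\nu^2/(1+\nu^2)^2$ that Ref.~\cite{for13} sought to reach with two channels.
Alice's conversion and her Bell measurement compose into one joint measurement, so
the optimum is reached by a direct protocol in our sense.

\section{Conclusions}

We have determined the best efficiency of direct multiple teleportation exactly
for even $q$ and for $q=3$, and asymptotically for all $q$. Repeated Bell
measurements are optimal when the number of links is even. When it is odd and at
least three, a measurement that changes the parity of the accumulated distortion
always does better. The upper bounds come from one family of functions, all of
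which the Bell measurement maximizes at each step.

These bounds show that the factor $1/\sqrt q$ in the known rate is the price of
sending messages in one direction only. Reversing the messages in half of the
chain removes this factor, with one measurement per station.

We have not obtained a closed formula for $D_q$ at odd $q\geq5$. For unrestricted
LOCC, the arguments given here place the optimum between $\max\{D_q,H_q\}$ and
$C^q$.

\appendix

\section{Proof of the one-step inequality}
\label{app:step}

We prove Eq.~(\ref{prop2}). Both sides vanish if $t=1$ or $b=0$, so assume $t<1$
and $b>0$. For one outcome $Y$, let $a'\geq b'$ be the eigenvalues of
$Y^\dagger Y$, and put
\[
\alpha=|Y_{00}|^2,\quad \beta=\sum_{j\geq1}|Y_{j1}|^2,\quad
\alpha'=\sum_{j\geq1}|Y_{j0}|^2,\quad \beta'=|Y_{01}|^2 .
\]
These four numbers add up to $a'+b'$. By (\ref{sum}), their sums over the outcomes
are $f^2a$, $g^2b$, $g^2a$ and $f^2b$, respectively. We claim that, whenever
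$t\leq y\leq y'\leq1/t$,
\begin{equation}
F_t(a',b')\leq(y-t)\alpha+(y^{-1}-t)\beta+(y'-t)\alpha'+(y'^{-1}-t)\beta' .
\label{claim}
\end{equation}

This claim implies (\ref{prop2}). Choose $y$ and $y'$ to be the minimizers in
(\ref{F}) for the pairs $(f^2a,g^2b)$ and $(g^2a,f^2b)$. They are the points of
$[t,1/t]$ closest to $n\sqrt{b/a}$ and $n^{-1}\sqrt{b/a}$, so $y\leq y'$. Summing
(\ref{claim}) over the outcomes then gives (\ref{prop2}).

To prove the claim, we first show that for $0<\xi\leq\xi'$,
\begin{equation}
2\sqrt{a'b'}\leq\xi\alpha+\xi^{-1}\beta+\xi'\alpha'+\xi'^{-1}\beta' .
\label{det}
\end{equation}
Put $\kappa=\sqrt{\xi\xi'}$, $\gamma=\sqrt{\xi/\xi'}\leq1$ and
$G=\mathrm{diag}(\gamma,\gamma^{-1},\dots,\gamma^{-1})$. The right side of
(\ref{det}) equals
\[
\kappa\,(Y^\dagger GY)_{00}+\kappa^{-1}(Y^\dagger GY)_{11}
\geq2\sqrt{\det Y^\dagger GY}.
\]
The product of any two diagonal entries of $G$ in distinct positions is at least
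$1$. The Cauchy--Binet formula therefore gives
$\det Y^\dagger GY\geq\det Y^\dagger Y=a'b'$, which proves (\ref{det}).

If $b'=0$, then $F_t(a',b')=0$ and (\ref{claim}) is trivial. Otherwise put
\[
\tau=\min\left\{t,\sqrt{b'/a'}\right\},\qquad
c=\frac{t^{-1}-t}{\tau^{-1}-\tau}.
\]
In both cases of (\ref{Fcases}) we have
\begin{equation}
F_t(a',b')=c\left[2\sqrt{a'b'}-\tau(a'+b')\right].
\label{tangent}
\end{equation}
Write $y=t+s(t^{-1}-t)$ with $0\leq s\leq1$, and set
$\xi=\tau+s(\tau^{-1}-\tau)$. Then $c(\xi-\tau)=y-t$. Since $\tau\leq t$, we also
have
\[
\frac{\xi^{-1}-\tau}{\tau^{-1}-\tau}=\frac{1-s}{1+s(\tau^{-2}-1)}
\leq\frac{1-s}{1+s(t^{-2}-1)}=\frac{y^{-1}-t}{t^{-1}-t},
\]
that is, $c(\xi^{-1}-\tau)\leq y^{-1}-t$. Define $\xi'$ from $y'$ in the same way,
so that $\xi\leq\xi'$. Inserting (\ref{det}) into (\ref{tangent}) and applying
these relations to each of the four terms gives (\ref{claim}).

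\section{The concurrence bound for links of any Schmidt rank}
\label{app:conc}

We prove Eq.~(\ref{conc}). Refine the protocol so that each record $\omega$
corresponds to one product operator $K_\omega$, which maps the systems of all the
links to the two output qubits. Then
$\sum_\omega K_\omega^\dagger K_\omega\leq\mathbf 1$. Keep these operators fixed,
and replace link $r$ by the unnormalized vector
\[
f\ket{00}+z_r\sum_{j\geq1}\sqrt{\lambda_j}\ket{jj},\qquad z_r\in\mathbb R .
\]
Let $Z_\omega(z)$ be the $2\times2$ coefficient matrix of the output vector. At
$z=(1,\dots,1)$ we have $p_\omega C_\omega=2|\det Z_\omega|$.

The matrix $Z_\omega$ is affine in each $z_r$, so its determinant has degree at
most two in each variable. At $z_r=0$ the input is a product across link $r$.
Since $K_\omega$ is a product operator, the output is a product too, and the
determinant vanishes. Hence
\[
\det Z_\omega(z)=z_1\cdots z_q\,R_\omega(z),
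\]
where $R_\omega$ is affine in each variable.

The function $\Gamma(z)=\sum_\omega2|R_\omega(z)|$ is then convex in each variable
separately. On the cube $[-1/n,1/n]^q$, which contains $(1,\dots,1)$, it is
bounded by its largest value at a vertex. At a vertex every link has squared norm
$f^2+g^2/n^2=2f^2$. Using $2|\det Z|\leq\mathrm{tr}\,Z^\dagger Z$, we find there
\[
\Gamma(z)=n^q\sum_\omega2|\det Z_\omega(z)|\leq n^q(2f^2)^q=C^q .
\]
Therefore $\sum_\omega p_\omega C_\omega=\Gamma(1,\dots,1)\leq C^q$.

\end{document}
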